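\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TPI}{TPI}
\DeclareMathOperator{\cram}{cr}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\ot}{\otimes}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title{A finite basis for tensor polynomial identities}
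\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, the tensor polynomial identities of $d\times d$ matrices, in all numbers of tensor factors, follow from finitely many of them. In particular the degree of a minimal identity is bounded in terms of $d$ alone. The same holds for every finite dimensional algebra, and for every system of identities containing those of a finite dimensional algebra.
\end{abstract}

\maketitle

Huber and Procesi~\cite{HP} left open the problem of understanding the minimal tensor polynomial identities of matrices. A difficulty special to these identities is that new ones appear when tensor factors are added. For instance, let $x^{(i)}$ denote $x$ placed in the $i$-th factor. Every $d\times d$ matrix satisfies
\begin{equation}\label{vand}
\prod_{1\le i<j\le d+1}\big(x^{(i)}-x^{(j)}\big)=0,
\end{equation}
and this cannot be deduced from identities with fewer factors (Proposition~\ref{lower}). We prove that the process stops: one finite list implies all identities, in any number of factors (Theorem~\ref{main}). The proof gives neither the list nor a bound for its size.

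For one tensor factor this is a case of Kemer's solution of the Specht problem~\cite{Ke}; see also~\cite{AGPR}. When traces and permutation operators are admitted in the formulas, generators for all tensor identities of matrices were found by Procesi~\cite{Pr3}. Here, as in~\cite{HP}, they are not admitted.
\smallskip

We borrow much from Kemer's proof, as presented in~\cite{ABK}: the big and small alternating sets, the induction on their number, the insertion of matrix units, and the ``Phoenix'' argument. The absorption of traces by alternation is due to Razmyslov and Zubrilin~\cite{Ra,Zu}, and its geometry is studied in~\cite{Pr2}. In that theory the alternating sets measure a semisimple algebra, and the radical contributes only a bounded number of times. This fails when the number of factors is unbounded, since $z^{\ot n}\ne0$ for every $z\neq 0$. We must therefore work near arbitrary finite dimensional algebras, which have moduli. The charts of Section~\ref{sec:alt} and the frames of Section~\ref{sec:frames} are made for this purpose.
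\smallskip

Algebras are associative with $1$, over a field $F$ of characteristic $0$. We write $\cF=F\langle x_1,x_2,\ldots\rangle$ and $\cF_q=F\langle x_1,\ldots,x_q\rangle$.

\begin{definition}
A \emph{tensor polynomial} with $n$ factors is an element $f\in\cF^{\ot n}$. Its \emph{values} on an algebra $A$ are the elements $\theta^{\ot n}(f)\in A^{\ot n}$, for all homomorphisms $\theta:\cF\to A$. If they all vanish, $f$ is a \emph{tensor polynomial identity} of $A$. The collection of these identities, for all $n\ge1$, is denoted by $\TPI(A)$.
\end{definition}

\section{Tensor ideals}

\begin{definition}
A \emph{tensor ideal} is a sequence $K=(K_n)_{n\ge1}$ of two-sided ideals $K_n\subset\cF^{\ot n}$, stable under substitution of polynomials for the variables and under permutation of the factors, such that $K_n\ot1\subset K_{n+1}$.
\end{definition}

These are the four rules of deduction of~\cite[Section 5]{HP}, together with the addition of a trivial factor. Clearly $\TPI(A)$ is a tensor ideal. Our main result is the following.

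\begin{theorem}\label{main}
Let $A$ be a finite dimensional algebra. Every tensor ideal containing $\TPI(A)$ is finitely generated. In particular $\TPI(A)$ is finitely generated.
\end{theorem}

The proof will be completed in Section~\ref{sec:proof}. By linearization, a tensor ideal is spanned by the values on $\cF$ of its multilinear elements. Hence the statement is unaffected by extension of scalars, and until the end of that section $F$ is algebraically closed. We fix $q=\dim A\ge1$.

If $E$ is an algebra over a commutative $F$-algebra $R$, let $K_n(E)\subset E^{\ot_Rn}$ be the $R$-span of the values of $K_n$. It is an ideal. A homomorphism $E\to E'$, even one not preserving $1$, maps $K_n(E)$ into $K_n(E')$, and onto it if the homomorphism is surjective. Also $K_n(\cF_q)=K_n\cap\cF_q^{\ot n}$.

\begin{definition}
Let $\tau\ge1$. We denote by $D_\tau(j,\mu)$ the tensor ideal generated by the multilinear tensor polynomials which alternate in each of $j$ \emph{big sets} of $\tau+1$ variables and in each of $\mu$ \emph{small sets} of $\tau$ variables, all these sets being disjoint. The \emph{Capelli ideal} is $\Cp=D_q(1,0)\subset\TPI(A)$.
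\end{definition}

\begin{lemma}\label{fg}
If $j+\mu\ge1$, there are finitely many such polynomials $g$ for which $D_\tau(j,\mu)$ is spanned by the elements
\[
g(a_1,\ldots,a_m)\ot b_1\ot\cdots\ot b_l,\qquad a_i,b_i\in\cF,\quad l\ge0,
\]
and by their permutations.
\end{lemma}
\begin{proof}
It suffices to consider alternations of tensor monomials. Split off the factors which contain no alternating variable. In the others, replace by a new variable each maximal subword, possibly empty, which contains no alternating variable. Finitely many monomials remain, up to renaming variables.
\end{proof}

The Capelli ideal lets us pass to a commutative algebra, as one does for bounded twisted commutative algebras~\cite{SS}. Put $U=F^q$ and
\[
\cS=\Sym(\cF_q\ot U)=\bigoplus_{n\ge0}\cF_q^{\ot n}\ot_{S_n}U^{\ot n}.
\]
For $f\in\cF_q^{\ot n}$ and $\bu\in U^{\ot n}$, write $[f]_\bu$ for the class of $f\ot\bu$. A tensor ideal $K$ gives the ideal $[K]=\bigoplus_{n\ge1} K_n(\cF_q)\ot_{S_n}U^{\ot n}$ of $\cS$. The functor $V\mapsto V\ot_{S_n}U^{\ot n}$ is exact and commutes with direct products. So $K\mapsto[K]$ preserves sums and intersections.

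\begin{lemma}\label{rows}
If $K'\supset\Cp$ and $[K]\subset[K']$, then $K\subset K'$.
\end{lemma}
\begin{proof}
Let $V=(K_n+K'_n)/K'_n$, and let $V_q$ be its part in $x_1,\ldots,x_q$. The antisymmetrizer on $q+1$ tensor factors kills $V_q$, so only partitions with at most $q$ rows occur in this $S_n$-module. Since $V_q\ot_{S_n}U^{\ot n}=0$, Schur--Weyl duality gives $V_q=0$.

Now let the general linear group act on the variables. A highest weight vector with more than $q$ rows comes from a polynomial alternating in $q+1$ variables, so it lies in $\Cp$. All other highest weight vectors involve only $x_1,\ldots,x_q$. Hence $V=0$.
\end{proof}

\section{Alternating tensor polynomials}\label{sec:alt}

For an ideal $I$ of $E$, let $I^{(s)}\subset E^{\ot n}$ be the $s$-th power of the ideal $\sum_i E\ot\cdots\ot I\ot\cdots\ot E$. It is the sum of the spaces $I^{r_1}\ot\cdots\ot I^{r_n}$ with $\sum r_i=s$, where $I^0=E$.

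\begin{definition}
A \emph{chart of rank $\tau$} consists of a commutative $F$-algebra $R$, an $R$-algebra $E$, and ideals $\fa\subset R$, $\fn\subset E$ such that $\fa E\subset\fn$ and $E/\fn$ is free of rank $\tau$ over $R/\fa$. In a chart, tensor powers of $E$ are taken over $R$.
\end{definition}

It is essential that the algebra of rank $\tau$ is given only over $R/\fa$. It need not lift to $R$.

\begin{definition}
Let $K$ be a tensor ideal.
\begin{enumerate}
\item $K^{\tau,s}$ consists of the $f$ whose values lie in $K(E)+I^{(s)}$, for every $F$-algebra $E$ and every ideal $I$ of codimension at most $\tau$.
\item $K^{[\tau,s]}$ consists of the $f$ whose values lie in $K(E)+\fn^{(s)}$, for every chart of rank $\tau$.
\item $K$ is \emph{$\tau$-separated} if $K=K^{\tau,s}$ for some $s\ge1$.
\end{enumerate}
\end{definition}

Both $K^{\tau,s}$ and $K^{[\tau,s]}$ are tensor ideals, and they decrease as $s$ grows. The ideals $K^{0,s}$ and $K^{[\tau,0]}$ contain all tensor polynomials. Replacing $E$ by $E\times F\times\cdots\times F$ turns an ideal of codimension at most $\tau$ into a chart, so
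\begin{equation}\label{incl}
K\subset K^{[\tau,s]}\subset K^{\tau,s}\subset K^{\tau-1,s}.
\end{equation}
The ideal $\TPI(A)$ is $q$-separated: take $E=A$ and $I=0$.

\begin{lemma}\label{order}
Fix a chart of rank $\tau$.
\begin{enumerate}
\item The values of a multilinear polynomial with $j$ big sets lie in $\fn^{(j)}$. They lie in $\fn^{(j+1)}$ if a variable outside these sets takes a value in $\fn$.
\item The values of a multilinear $h\in D_\tau(j,0)$ lie in $\fn^{(j)}$. They lie in $\fn^{(j+1)}$ if some variable takes a value in $\fn^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Modulo $\fn$, the $R$-module $E$ is generated by $\tau$ elements. By multilinearity and alternation we may thus assume that one variable in each big set takes a value in $\fn$. This proves (1), and also (2) when $h$ itself has $j$ big sets. A general $h$ is a combination of such polynomials evaluated on words, each variable of $h$ occurring in exactly one of the words.
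\end{proof}

In particular, for every $K$ and every $j$,
\begin{equation}\label{Dincl}
D_\tau(s,0)\subset K^{\tau,s},\qquad D_\tau(j,s)\subset K^{\tau-1,s}.
\end{equation}

\begin{definition}
Fix $\tau$. A multilinear tensor polynomial $g(\mathbf v;\mathbf x)$, alternating in $\mathbf v=(v_1,\ldots,v_\tau)$, is \emph{$j$-absorbing} if in every chart of rank $\tau$ its values lie in $\fn^{(j)}$, and lie in $\fn^{(j+1)}$ whenever some $v_i$ takes a value in $\fn$.
\end{definition}

By Lemma~\ref{order}, a polynomial with $j$ big sets and a small set is $j$-absorbing. The property survives adding factors, permuting factors and multiplying by new variables. So a tensor ideal generated by $j$-absorbing polynomials is spanned by values of the $j$-absorbing polynomials it contains.

Let $\Gamma\subset\cF^{\ot\tau}$ be the algebra of symmetric tensors. It is spanned by the elements $z^{\ot\tau}$. Given a chart and a homomorphism $\cF\to E$, it acts by left multiplication on the top exterior power of $E/\fn$. This defines a homomorphism
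\[
\nu:\Gamma\to R/\fa,
\]
and $\nu(z^{\ot\tau})$ is the determinant of left multiplication by $z$ on $E/\fn$. Put
\[
\chi_z(\lambda)=(\lambda-z)^{\ot\tau}\in\Gamma[\lambda].
\]
By the Cayley--Hamilton theorem, any lift of $\nu(\chi_z)$ to $R[\lambda]$ takes at $z$ a value in $\fn$.

We regard $g(\mathbf v;\mathbf x)$ as a linear function of $\mathbf v\in\cF^{\ot\tau}$.

\begin{lemma}\label{absorb}
If $g$ is $j$-absorbing and $\gamma\in\Gamma$, then in every chart
\[
g(\gamma\mathbf a;\mathbf b)\equiv\nu(\gamma)\,g(\mathbf a;\mathbf b)\mod\fn^{(j+1)}.
\]
\end{lemma}
\begin{proof}
The function $g(\,\cdot\,;\mathbf b)$ is alternating and multilinear on $E/\fn$, with values in the $R/\fa$-module $\fn^{(j)}/\fn^{(j+1)}$. So it factors through the top exterior power.
\end{proof}

\section{A finitely generated algebra with traces}

Let $\Gamma_q=\Gamma\cap\cF_q^{\ot\tau}$, and let $C$ be its largest commutative quotient. We recall the following facts.
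\begin{enumerate}
\item[(a)] The map $z^{\ot\tau}\mapsto\det z$ identifies $C$ with the ring of invariants of $q$ matrices of size $\tau$ (Zieplies; see Vaccarino~\cite{Va}). Hence $C$ is finitely generated, and each homomorphism $C\to F$ has the form $z^{\ot\tau}\mapsto\det\rho(z)$ for a semisimple representation $\rho:\cF_q\to M_\tau(F)$; see~\cite{Pr1,AGPR}.
\item[(b)] For each $m$ there is $M$ such that, for every ideal $I$ of an algebra, $I^M$ lies in the ideal generated by the $m$-th powers of elements of $I$ (Nagata--Higman~\cite{Hi}).
\item[(c)] For a finitely generated commutative $F$-algebra there is $N_0$ such that $\bigcap\fp^{N_0}=0$, the intersection being over all maximal ideals $\fp$ (Eisenbud--Hochster~\cite{EH}).
\end{enumerate}

Choose a graded surjection $P\to C$ from a polynomial ring in finitely many variables of positive degree, and a graded linear section. Let $\hat\chi_z\in P[\lambda]$ be the corresponding lift of $\chi_z$. For $s\ge1$ put
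\[
\cT_s=(P\ot\cF_q)\big/\big(\hat\chi_z(z)^s:\ z\in\cF_q\big).
\]
This is a \emph{finite} $P$-module. Indeed the defining ideal is graded, since its set of generators is stable under rescaling of the grading. Modulo $P_+$, every $z$ without constant term satisfies $z^{\tau s}=0$. Now apply (b) and the graded Nakayama lemma.

Fix $\tau,s\ge1$ and a tensor ideal $K\supset\Cp$. For a chart of rank $\tau$, let $\ff_s\subset\Sym_R(E\ot U)$ be the ideal which is $\fa^s$ in degree $0$ and the image of $\fn^{(s)}\ot U^{\ot n}$ in degree $n\ge1$. Then $\ff_1^s\subset\ff_s$. Choose a homomorphism $\cF_q\to E$, and a homomorphism $P\to R$ lifting $P\to C\to R/\fa$. Lifts exist because $P$ is a polynomial ring. We obtain a homomorphism
\begin{equation}\label{chartmap}
P\ot\cS\longrightarrow\Sym_R(E\ot U)\big/\big([K(E)]+\ff_s\big),
\end{equation}
where $[K(E)]$ is the ideal given by the spaces $K_n(E)$.

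\begin{definition}
The algebra $\cA=\cA(K,\tau,s)$ is the quotient of $P\ot\cS$ by the intersection of the kernels of all the maps~\eqref{chartmap}. We write $\varepsilon:\cS\to\cA$ for the natural map.
\end{definition}

The exactness noted before Lemma~\ref{rows} gives
\begin{equation}\label{kernel}
\ker\varepsilon=\big[K^{[\tau,s]}\big].
\end{equation}
Since $\hat\chi_z(z)$ maps into $\fn$, the algebra $\cA$ is a quotient of $\Sym_P(\cT_s\ot U)$. Therefore \emph{$\cA$ is finitely generated}.

\begin{lemma}\label{points}
Let $\cB$ be a quotient of $\cA$. There is $N\ge1$ with the following property. For each $\beta\ne0$ in $\cB$ there are a local quotient $Q$ of $\cB$ with residue field $F$, in which $\beta\ne0$, and an ideal $I$ of $\cF_q$, such that:
\begin{enumerate}
\item $[f]_\bu$ vanishes in $Q$ for all $f\in I^{(N)}$;
\item $\cF_q/I=S'\times S''$ has dimension at most $\tau$, and $S''$ is semisimple;
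\item the linear forms $z\mapsto[azb]_u$, for $a,b\in\cF_q$ and $u\in U$, when read in the residue field, factor through $S'$ and span its dual.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $N_0$ from (c), and a maximal ideal $\fp$ with $\beta\notin\fp^{N_0}$. Put $Q=\cB/\fp^{N_0}$. The kernel of $P\to C$ maps into $\fa$ in every chart, so it is nilpotent in $\cA$. Thus $\fp$ defines a homomorphism $C\to F$, and by (a) a semisimple representation $\rho$. Let $I'$ be the common kernel of the forms in (3). It is an ideal. Put $I=I'\cap\ker\rho$.

The ideal $I$ is the common kernel of the forms in (3) and the forms $z\mapsto\tr\rho(zb)$. The latter are the reductions of linear maps $\cF_q\to P$, given by a coefficient of $\hat\chi_{zb}$. In a chart, and modulo $\ff_1$, the maps of both kinds factor through $R$-linear maps on $E/\fn$. Hence every minor of size $\tau+1$ formed with them lies in $\ff_1$, and is nilpotent in $\cA$. This shows that $I$ has codimension at most $\tau$.

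The ideal $\ker\rho$ is a finite intersection of maximal ideals. Each of them either contains $I'$ or is comaximal with it. The Chinese remainder theorem gives (2) and (3), with $S'=\cF_q/I'$.

Let $\fp_0$ be the preimage of $\fp$ in $P$. For $z\in I$ we have $\hat\chi_z\equiv\lambda^\tau$ modulo $\fp_0$, so $z^{\tau s}\in\fp_0\cT_s$. By (b), $I^M\subset\fp_0\cT_s$, with $M$ depending only on $\tau s$. Also $[I]_u\subset\fp$. For $r\ge1$ it follows that $[I^r]_u\subset\fp^l$, where $l=\max(1,\lfloor r/M\rfloor)\ge r/2M$. So (1) holds with $N=2MN_0$.
\end{proof}

\begin{proposition}\label{sum}
Suppose that $K\supset\Cp$ and $K=K^{[\tau,j+1]}\cap K^{\tau-1,N}$. Let $J\subset K^{\tau-1,N}$ be a tensor ideal generated by $j$-absorbing polynomials. Then $K+J$ is $\tau$-separated.
\end{proposition}
\begin{proof}
Let $\cA=\cA(K,\tau,j+1)$. If $p\in P$ and $\gamma\in\Gamma_q$ have the same image in $C$, Lemma~\ref{absorb} gives
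\begin{equation}\label{Pact}
p\cdot\varepsilon[g(\mathbf a;\mathbf b)]_\bu=\varepsilon[g(\gamma\mathbf a;\mathbf b)]_\bu
\end{equation}
for every $j$-absorbing $g$. Hence $\varepsilon[J]$ is an ideal of $\cA$. Apply Lemma~\ref{points} to $\cB=\cA/\varepsilon[J]$, and let $N'\ge N$ be at least the constant it provides.

Put $H=(K+J)^{\tau,N'}$. An element of $H(\cF_q)$ lies in $(K+J)(\cF_q)+I^{(N')}$ for each ideal $I$ of that lemma. So $[H]$ vanishes in $\cB$. By~\eqref{kernel} and Lemma~\ref{rows},
\[
H\subset J+K^{[\tau,j+1]}.
\]
On the other hand $J\subset K^{\tau-1,N}$ implies $H\subset K^{\tau-1,N}$. The two inclusions give $H\subset J+K$.
\end{proof}

\begin{proposition}\label{syz}
Let $K\supset\Cp$, $\mu\ge1$ and $Z=D_\tau(j,\mu)\cap K^{[\tau,j+1]}$. There is a finitely generated tensor ideal $Z'\subset Z$ such that $Z\subset Z'+\Cp$.
\end{proposition}
\begin{proof}
Let $g$ run over the finite set of Lemma~\ref{fg}. Write $g=g(\mathbf v;\mathbf x)\in\cF^{\ot n_g}$, with $\mathbf v$ a small set and $m_g$ other variables. Put
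\[
\Phi=\bigoplus_g\cS\ot U^{\ot n_g}\ot\cF_q^{\ot\tau}\ot\cF_q^{\ot m_g},\qquad
\pi(\xi\ot\bu\ot\mathbf a\ot\mathbf b)=\xi\,[g(\mathbf a;\mathbf b)]_\bu .
\]
Then $\pi(\Phi)=[D_\tau(j,\mu)]$. The algebra $\Gamma_q$ acts on $\Phi$ by left multiplication on $\mathbf a$. Take $\cA=\cA(K,\tau,j+1)$. By~\eqref{kernel} and~\eqref{Pact}, the space $\pi^{-1}[Z]=\ker(\varepsilon\pi)$ is a $\Gamma_q\ot\cS$-submodule.

Write $\chi_z(\lambda)^2=\sum_lc_l(z)\lambda^l$. With new variables $z,z_1,z_2,z_3,a,b$, consider the finitely many tensor polynomials
\begin{gather*}
g\big(z_1^{\ot\tau}(z_2^{\ot\tau}z_3^{\ot\tau}-z_3^{\ot\tau}z_2^{\ot\tau})\mathbf v;\mathbf x\big),\qquad
\sum_lg\big(z_1^{\ot\tau}c_l(z)\mathbf v;\mathbf x\big)\ot az^lb,\\
\sum_lg\big(z_1^{\ot\tau}c_l(z)\mathbf v;\mathbf x\big)\Big|_{y=az^lb},
\end{gather*}
where $y$ is any one of the variables $\mathbf v,\mathbf x$. They all lie in $Z$. For the first this is Lemma~\ref{absorb}. For the others, that lemma and the Cayley--Hamilton theorem put an element of $\fn^2$ in the new factor, or in place of $y$, and Lemma~\ref{order} applies.

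Substituting elements of $\cF_q$ in these three expressions gives elements of $\Phi$. Let $\mathcal Y$ be the $\cS$-submodule they generate. It is stable under $\Gamma_q$, because of the factor $z_1^{\ot\tau}$. Put $\cT=C\ot_P\cT_2$. By the first two kinds of relations, $\Phi/\mathcal Y$ is a module over the Noetherian ring $\Sym_C(\cT\ot U)$. By the third kind it is a quotient of
\[
\bigoplus_g\Sym_C(\cT\ot U)\ot U^{\ot n_g}\ot_C\cT^{\ot_C(\tau+m_g)},
\]
and so it is finitely generated. Hence $\pi^{-1}[Z]$ is generated over $\Gamma_q\ot\cS$ by $\mathcal Y$ and finitely many elements $\varphi_i$.

Consider the elements $\pi(x_{q+1}^{\ot\tau}\varphi_i)\in\Sym(\cF_{q+1}\ot U)$. By Lemma~\ref{absorb} they vanish in every chart. Formula~\eqref{kernel} holds equally in $q+1$ variables, so they come from finitely many elements of $Z$. Let $Z'$ be generated by these elements and the polynomials displayed above. Substituting any $z\in\cF_q$ for $x_{q+1}$ shows that $\pi(\Gamma_q\varphi_i)\subset[Z']$. Also $\pi(\mathcal Y)\subset[Z']$. Thus $[Z]\subset[Z']$, and we conclude by Lemma~\ref{rows}.
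\end{proof}

\section{Frames}\label{sec:frames}

\begin{definition}
A \emph{frame of size $\tau$} in an $F$-algebra $E$ consists of
\begin{enumerate}
\item orthogonal idempotents $e_0,e_1,\ldots,e_r$ with sum $1$;
\item for each $c\ge1$, nonzero $d_c\times d_c$ matrix units $e^c_{\alpha\beta}$ with $\sum_\alpha e^c_{\alpha\alpha}=e_c$;
\item elements $w_1,\ldots,w_t$ of $E_0=e_0Ee_0$, where $t+\sum_cd_c^2=\tau$.
\end{enumerate}
We allow $r=0$, $t=0$ and $e_0=0$. The $\tau$ elements $e^c_{\alpha\beta}$, $w_l$ are the \emph{frame elements}.
\end{definition}

Define $\phi_k:E\to\Sym(E_0\ot F^t)$, for $1\le k\le t$, by sending $z$ to $e_0ze_0$ tensored with the $k$-th basis vector. Put
\[
\Delta=\det\big(\phi_k(w_l)\big),\qquad R=\Sym(E_0\ot F^t)[\Delta^{-1}],
\]
and extend each $\phi_k$ to an $R$-linear map $R\ot E\to R$. For $z\in E_0$, let $\Delta_l(z)$ be $\Delta$ with $w_l$ replaced by $z$, and put
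\[
\cram(z)=z-\sum_l\frac{\Delta_l(z)}{\Delta}\,w_l .
\]
By Cramer's rule $\phi_k(\cram(z))=0$ for all $k$, and $R\ot E_0=\bigoplus_lRw_l\oplus R\cram(E_0)$.

For a tensor ideal $K$, take the elements of $K_{n+m}(E)$, for all $m\ge0$, and apply maps $\phi_k$ to the last $m$ factors. Let $\overline K_n\subset R\ot E^{\ot n}$ be the $R$-span of the results. It is an ideal containing $R\ot K_n(E)$.

We say that the elements of $e_aEe_b$ have \emph{type} $(a,b)$. A \emph{typed value} of a multilinear $h\in\cF^{\ot n}$ is an expression
\[
v=(e_{c_1}\ot\cdots\ot e_{c_n})\,h(y_1,\ldots,y_m),
\]
in which each argument $y_p$ has an assigned type $(a_p,b_p)$. Every value of $h$ is a sum of typed values. We call $y_p$ an \emph{arrow} if $a_p\ne b_p$, and a \emph{loop at $c$} if $a_p=b_p=c\ge1$.

An \emph{anchor} for $c\ge1$ is either a factor $i$ with $c_i=c$, or an arrow $y_p$ with $b_p=c$. To \emph{insert} $\zeta\in e_cEe_c$ at the anchor means to multiply the $i$-th factor on the left by $\zeta$, respectively to replace $y_p$ by $y_p\zeta$. Inserting $e_c$ changes nothing. We say that $v$ is \emph{anchored} if every $c\ge1$ has an anchor. In that case we fix one anchor for each $c$.

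\begin{proposition}\label{test}
Let $K\supset\Cp$ be $\tau$-separated. For all large $N$ the following holds. Let $H\subset K^{\tau-1,N}$ be a tensor ideal. Suppose that, for every frame of size $\tau$, all anchored typed values of multilinear elements of $H$ lie in $\overline K$. Then $H\subset K$.
\end{proposition}
\begin{proof}
By~\eqref{incl} we have $K=K^{[\tau,s]}$ for some $s$. So $\ker\varepsilon=[K]$ for $\cA=\cA(K,\tau,s)$. Let $N$ be at least the constant of Lemma~\ref{points} for $\cB=\cA$.

Suppose $H\not\subset K$. By Lemma~\ref{rows} there are $f\in H_n(\cF_q)$ and $\bu$ with $\beta=\varepsilon[f]_\bu\ne0$. Take $Q$, $I$, $S'$ and $S''$ as in Lemma~\ref{points}. The codimension of $I$ is exactly $\tau$. Otherwise $f\in K(\cF_q)+I^{(N)}$, and $\beta$ would vanish in $Q$.

Put $E=\cF_q/I^N$, and write again $I$ for the image of $I$. Lift to $E$ the identity of $S'$, the matrix units of $S''$, and a basis of $S'$. This gives a frame of size $\tau$. By Lemma~\ref{points}(3) there are maps $\psi_k:E\to Q$, of the form $z\mapsto[azb]_u$, with $\det(\psi_k(w_l))$ invertible. So $\phi_k(z)\mapsto\psi_k(e_0ze_0)$ defines a homomorphism $R\to Q$. Together with $[\,\cdot\,]_\bu$ it gives an $R$-linear map
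\[
\Psi:R\ot E^{\ot n}\to Q .
\]
This map kills $\overline K_n$ and $I^{(N)}$, and $\Psi(f)\ne0$.

The image of $f$ in $E^{\ot n}$ is a linear combination of typed values $v$ of multilinear elements $h\in H$. We reach a contradiction by showing that $\Psi(v)=0$ for each of them. For anchored $v$ this is the hypothesis. Suppose that $c\ge1$ has no anchor. No factor starts in $c$ and no arrow enters $c$. Reading the monomials of $v$ from left to right, we see that either $v=0$, or all the arguments lie in $e'Ee'$, where $e'=1-e_c$. In the algebra $e'Ee'$ the ideal $e'Ie'$ has codimension less than $\tau$. Since $h\in K^{\tau-1,N}$, we get $v\in K(E)+I^{(N)}$.
\end{proof}

We now use the anchors to create alternating sets. Let $v$ be an anchored typed value of a multilinear polynomial $G$. We allow $G$ to have extra tensor factors to which maps $\phi_k$ are applied, so that $v\in R\ot E^{\ot n}$. Let $Y$ be a set of arguments containing the arrows chosen as anchors. Let $Y'$ be a further index set with $\mu$ elements.

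For each $p\in Y\sqcup Y'$ take a set $V_p$ of $\tau$ new variables $v^c_{\alpha\beta},v_k$, indexed like the frame elements. Put
\[
\Pi_c(V_p)=\sum_{\delta=1}^{d_c} e^c_{\delta1}\Big(\prod_{\alpha,\beta}e^c_{1\alpha}\,v^c_{\alpha\beta}\,e^c_{\beta1}\Big)e^c_{1\delta}.
\]
Modify $G$ as follows:
\begin{enumerate}
\item for $p\in Y$, replace the variable $x_p$ by $e_{a_p}x_pe_{b_p}$;
\item for each $c\ge1$, insert $\prod_p\Pi_c(V_p)$ at the anchor of $c$;
\item for each $p$, append the factors $e_0v_1e_0\ot\cdots\ot e_0v_te_0$;
\item alternate over $V_p\cup\{x_p\}$ for each $p\in Y$, and over $V_p$ for each $p\in Y'$.
\end{enumerate}
Regard each occurrence of a constant as a new variable. The result is then a sum of specializations of a multilinear consequence $G^\sharp$ of $G$, which has $|Y|$ big sets and $\mu$ small sets.

Now give the old variables their values in $v$, and evaluate each $V_p$ at the frame elements. Apply $\phi_1,\ldots,\phi_t$ to each appended group of factors, and divide by $\Delta^{|Y|+\mu}$. Keeping the idempotents $e_{c_i}$ and the maps $\phi_k$ already present in $v$, we obtain an element $v^\sharp$. It lies in $\overline J_n$ for every tensor ideal $J$ containing $G^\sharp$.

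To describe $v^\sharp$, put $\kappa_{\alpha\beta}(y)=\sum_\delta e^c_{\delta\alpha}\,y\,e^c_{\beta\delta}$ for a loop $y$ at $c$. Let $\Xi$ be a multilinear function of the arguments in $Y$. Define $\Theta\Xi$ as the following sum, over all sets $L$ of loops in $Y$ and all choices of a pair $(\alpha,\beta)$ for each $p\in L$. The term has sign $(-1)^{|L|}$. In it, each loop $y_p$ with $p\in L$, say at $c$, is replaced by $e^c_{\alpha\beta}$, and $\kappa_{\alpha\beta}(y_p)$ is inserted at the anchor of $c$. Insertions at the same anchor are made in the order used in step (2).

\begin{lemma}\label{sharp}
The element $v^\sharp$ is obtained from $\Theta v$ by replacing each argument $z\in Y$ of type $(0,0)$ with $\cram(z)$.
\end{lemma}
\begin{proof}
The alternations are over disjoint sets, so we may examine each one separately. In $\Pi_c$, the place of $v^c_{\alpha\beta}$ kills every frame element other than $e^c_{\alpha\beta}$, and every element of a type other than $(c,c)$. When each such place holds its own matrix unit, $\Pi_c=e_c$. The place of $v_k$ kills every element of a type other than $(0,0)$.

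If $p\in Y'$, or if $y_p$ is an arrow, only the permutations of $w_1,\ldots,w_t$ survive. They contribute the factor $\Delta$.

If $y_p=z$ has type $(0,0)$, the matrix units stay in their places. The permutations of $z,w_1,\ldots,w_t$ put $\Delta\cram(z)$ in place of $z$.

If $y_p$ is a loop at $c$, the $w_l$ again contribute $\Delta$. Either $y_p$ stays in its place, or it is exchanged with one $e^c_{\alpha\beta}$. In the second case the sign is $-1$, and $\Pi_c=\kappa_{\alpha\beta}(y_p)$.
\end{proof}

\begin{proposition}\label{key}
Suppose that $K\supset D_\tau(j,\mu)$, and let $h\in K^{[\tau,j]}$ be multilinear. For every frame of size $\tau$, each anchored typed value $v$ of $h$ lies in $\overline K$.
\end{proposition}
\begin{proof}
Let $B\subset E$ be the subalgebra spanned by $E_0$ and the matrix units. We use induction on the number $i$ of arguments of $v$ which are not in $B$. Call them $y_1,\ldots,y_i$. None has type $(0,0)$. We may assume that all arrows are among them, since an arrow in $B$ is zero.

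Let $\tilde E$ be the algebra generated by $B$ and letters $\eta_1,\ldots,\eta_i$, subject only to $\eta_p=e_{a_p}\eta_pe_{b_p}$. It is graded by the degree in each $\eta_p$. Let $\fa\subset R$ be the ideal generated by the elements
\begin{equation}\label{agen}
\phi_k\big(b\cram(z)\,b'\big),\qquad b,b',z\in E_0.
\end{equation}
Let $\fn\subset R\ot\tilde E$ be the ideal generated by $\fa$, by $\cram(E_0)$ and by the $\eta_p$. The part of $\fn$ lying in $R\ot E_0$ is $\bigoplus_l\fa w_l\oplus R\cram(E_0)$. So $(R\ot\tilde E)/\fn$ is free over $R/\fa$ on the frame elements, and we have a chart of rank $\tau$.

In $v$, replace each $y_p$ by $\eta_p$. Since $h\in K^{[\tau,j]}$, the result is congruent modulo $R\ot K_n(\tilde E)$ to an element $X\in\fn^{(j)}$. We may take $X$ multilinear in the $\eta_p$, and fixed under left multiplication by $e_{c_1}\ot\cdots\ot e_{c_n}$. Specializing the $\eta_p$, we obtain a congruence $v\equiv X$ modulo $R\ot K_n(E)$ between multilinear functions of $y_1,\ldots,y_i$. It holds for all arguments of the given types. The operation $\Theta$ involves only changes of these arguments and left multiplications. Therefore
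\[
\Theta v\equiv\Theta X\mod R\ot K_n(E).
\]

The element $X$ is an $R$-linear combination of terms, each containing $j$ generators of $\fn$. Each $\eta_p$ occurs exactly once in a term. So at least $j-i$ of these generators are of the form $\cram(z)$ or~\eqref{agen}. Thus each term is a tensor monomial with maps $\phi_k$ applied to some extra factors. Its letters are $y_1,\ldots,y_i$, at least $j-i$ elements $\cram(z)$, and elements of $B$, which we may take to be typed.

Apply Lemma~\ref{sharp} to this monomial, with $z$ in place of each $\cram(z)$ and with the anchors of $v$. Let $Y$ consist of $y_1,\ldots,y_i$ and these letters $z$. The lemma says that $\Theta$ of the term equals the resulting element $v^\sharp$. The polynomial $G^\sharp$ has at least $j$ big sets and $\mu$ small sets, so it lies in $K$. Hence $\Theta X\in\overline K$, and so $\Theta v\in\overline K$.

Finally, $\Theta v-v$ is a sum of left multiples of anchored typed values of $h$ with fewer than $i$ arguments outside $B$. By induction it lies in $\overline K$.
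\end{proof}

Taking $H=K^{[\tau,j]}\cap K^{\tau-1,N}$ in Proposition~\ref{test}, we obtain:

\begin{corollary}\label{faith}
Let $K\supset\Cp$ be $\tau$-separated, and suppose that $K\supset D_\tau(j,\mu)$ for some $\mu$. Then $K=K^{[\tau,j]}\cap K^{\tau-1,N}$ for all large $N$.
\end{corollary}

The last ingredient is a form of Kemer's Phoenix property.

\begin{proposition}\label{phoenix}
Let $h\in D_\tau(j,0)$ be multilinear, and let $v$ be an anchored typed value of $h$ for a frame of size $\tau$. Then $h$ has a $j$-absorbing consequence $g$ such that $v\in\overline J$ for every tensor ideal $J$ containing $g$.
\end{proposition}
\begin{proof}
Let $Y$ consist only of the arrows chosen as anchors. Take $\mu=1$ and $g=h^\sharp$. By Lemma~\ref{sharp} we have $v^\sharp=v$. It remains to show that $g$ is $j$-absorbing.

Its values in a chart lie in $\fn^{(j)}$, by Lemma~\ref{order}. Suppose that a variable of its small set takes a value in $\fn$. We may assume that one variable in each of its $|Y|$ big sets does so too. In each term of the alternation, these $|Y|+1$ variables occur either in the $|Y|$ modified arguments of $h$, or outside $h$, in a left multiplier or an appended factor. If one occurs outside $h$, the term lies in $\fn^{(j+1)}$. Otherwise two occur in the same argument. That argument lies in $\fn^2$, and Lemma~\ref{order}(2) applies.
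\end{proof}

\section{The finite basis theorem}\label{sec:proof}

The ideal $\TPI(A)$ contains $\Cp=D_q(1,0)$ and is $q$-separated. So Theorem~\ref{main} is a case of the following statement.

\begin{theorem}\label{main1}
Let $\tau\ge1$ and $j\ge0$. Let $K\supset\Cp$ be a $\tau$-separated tensor ideal which contains $D_\tau(j,\mu)$ for some $\mu$. Then every tensor ideal containing $K$ is finitely generated.
\end{theorem}
\begin{proof}
We use induction on $(\tau,j)$, in lexicographic order.

Let $j=0$. Corollary~\ref{faith} gives $K=K^{\tau-1,N}$. If $\tau=1$, then $K$ consists of all tensor polynomials and is generated by $1$. Otherwise $K$ is $(\tau-1)$-separated, and it contains $D_{\tau-1}(N,0)$ by~\eqref{Dincl}. We apply the case $(\tau-1,N)$.

Assume now the case $(\tau,j)$, and let $K$ satisfy the hypotheses for $(\tau,j+1)$. By Corollary~\ref{faith} there is $N\ge1$ with
\begin{equation}\label{dec}
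K=K^{[\tau,j+1]}\cap K^{\tau-1,N}.
\end{equation}
Let $\mu'\ge N$ and $D=D_\tau(j,\mu')$. This ideal is generated by $j$-absorbing polynomials, and it lies in $K^{\tau-1,N}$ by~\eqref{Dincl}. By Proposition~\ref{sum}, $K+D$ is $\tau$-separated. So, by induction, $K'+D$ is finitely generated for every tensor ideal $K'\supset K$. We may choose its generators in $K'\cup D$. Those in $K'$, together with $K'\cap D$, generate $K'$. We have proved:
\begin{quote}
$(*)$\quad A tensor ideal $K'\supset K$ is finitely generated if, for some $\mu'\ge N$, the intersection $K'\cap D_\tau(j,\mu')$ lies in a finitely generated subideal of $K'$.
\end{quote}

Take first $K'=K$. By~\eqref{dec} we have $K\cap D=K^{[\tau,j+1]}\cap D$. By Proposition~\ref{syz} this lies in $Z'+\Cp$, a finitely generated subideal of $K$. Thus \emph{every ideal satisfying the hypotheses for $(\tau,j+1)$ is itself finitely generated}.

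Now let $K'\supset K$ be arbitrary. Let $J$ be the tensor ideal generated by the $j$-absorbing polynomials in $K'\cap D_\tau(j,N)$, and put $K''=K+J\subset K'$. By Proposition~\ref{sum}, $K''$ is $\tau$-separated. It therefore satisfies the hypotheses for $(\tau,j+1)$, and it is finitely generated.

Choose $\mu'\ge N$ large enough to serve in Proposition~\ref{test} for $K''$. Put $H=K'\cap D_\tau(j,\mu')$. Then $H\subset(K'')^{\tau-1,\mu'}$ by~\eqref{Dincl}. A $j$-absorbing consequence of an element of $H$ lies in $J$. By Proposition~\ref{phoenix}, all anchored typed values of multilinear elements of $H$ thus lie in $\overline{K''}$. Proposition~\ref{test} gives $H\subset K''$, and $(*)$ shows that $K'$ is finitely generated.
\end{proof}

\section{Minimal identities}

In~\cite{HP} an identity is called \emph{minimal} when no system of identities of lower degree implies it. Theorem~\ref{main} gives at once:

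\begin{corollary}
For each $d$ there are integers $m(d)$ and $n(d)$ such that all tensor polynomial identities of $M_d(F)$ follow from those of degree at most $m(d)$ with at most $n(d)$ factors. A minimal identity has degree at most $m(d)$, whatever its number of factors. Moreover, the tensor ideals containing $\TPI(M_d(F))$ satisfy the ascending chain condition.
\end{corollary}

The number of factors needed grows at least quadratically. Put
\[
\omega_r=\sum_{\sigma\in S_r}\epsilon_\sigma\,x_{\sigma(1)}\ot\cdots\ot x_{\sigma(r)},
\]
which is $ST(1^r)$ in the notation of~\cite{HP}. It is an identity of $A$ exactly when $r>\dim A$.

\begin{proposition}\label{lower}
The identity~\eqref{vand} does not follow from the identities of $M_d(F)$ with at most $d$ factors. The identity $\omega_{d^2+1}$ does not follow from those with at most $\lfloor d^2/4\rfloor$ factors.
\end{proposition}
\begin{proof}
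A nonzero element of $E^{\ot n}$ is detected by a product of $n$ linear forms. For $E=F^{d+1}$ these may be taken to be coordinates. If $n\le d$, they factor through a quotient $F^d$, which embeds in $M_d(F)$. So $E$ satisfies the identities of $M_d(F)$ with at most $d$ factors. It does not satisfy~\eqref{vand}.

Next let $E=F\oplus W$, with $W^2=0$ and $\dim W=d^2$. Every subspace of $W$ is an ideal. So any $n$ linear forms factor through a quotient $F\oplus W'$ with $\dim W'\le n$. For $n\le\lfloor d^2/4\rfloor$ this quotient embeds in $M_d(F)$, with $W'$ in an upper right corner. So $E$ satisfies the identities of $M_d(F)$ with that many factors. It does not satisfy $\omega_{d^2+1}$.
\end{proof}

We close with an observation which shows that the ideals covered by Theorem~\ref{main} carry much more information than ordinary identities do.

\begin{proposition}
Over an algebraically closed field, two finite dimensional algebras $A$ and $A'$ with $\TPI(A)=\TPI(A')$ are isomorphic.
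\end{proposition}
\begin{proof}
The polynomials $\omega_r$ show that the two algebras have the same dimension $q$. Take a basis $x_1,\ldots,x_q$ of $A$ and linear forms $\psi_1,\ldots,\psi_q$ with $\Delta=\det(\psi_k(x_l))\ne0$. By Cramer's rule the structure constants in this basis are the ratios $\Delta_k(x_lx_m)/\Delta$, where $\Delta_k(z)$ is $\Delta$ with $x_k$ replaced by $z$.

Let $p$ be a polynomial of degree $e$ in the structure constants, vanishing on the $GL_q$-orbit of $A$. Then $\Delta^{e+1}p$ is an element of $\cS$ which vanishes for all choices of the $x_l$ and $\psi_k$. So it lies in $[\TPI(A)]=[\TPI(A')]$, and $p$ vanishes on the orbit of $A'$. By symmetry the two orbits have the same closure. Hence they coincide.
\end{proof}

\end{document}
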